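\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cut}{\textsf{cut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Z}{\textup{Z}}
\newcommand{\C}{\textup{C}}
\newcommand{\N}{\textup{N}}

\begin{document}

\title[The prime spectrum of solvable cut groups]{A short proof of the prime bound for solvable groups with trivial central units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 20C15, 20E45}
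\keywords{integral group ring, central units, solvable groups, prime spectrum, eigenvalue property, Frobenius complements}

\begin{abstract}
B\"achle proved that if $G$ is a finite solvable group and all central units of $\ZZ G$ are trivial, then no prime larger than $7$ divides $|G|$. His argument rests on theorems of Chillag and Dolfi and of Farias e Soares. We give a short proof that needs neither. It passes to a section acting without fixed points and compares two elementary estimates for the order of this section. All primes $p \geq 11$ are excluded at once, and only $p$-solvability is used.
\end{abstract}

\maketitle

\section{Introduction}

All groups whose representations we consider are finite, and $\pi(G)$ stands for the set of primes dividing $|G|$. The integral group ring $\ZZ G$ always has the central units $\pm z$ with $z \in \Z(G)$. J.~Ritter and S.K.~Sehgal \cite{RS} characterized the groups for which there are no others, both by their character fields and by their conjugacy classes. We use the name given to these groups by G.K.~Bakshi, S.~Maheshwary and I.B.S.~Passi \cite{BMP}; a recent survey is \cite{CM}.

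\begin{definition}
We call $G$ a \emph{\cut\ group} if the group of central units of $\ZZ G$ equals $\pm\Z(G)$.
\end{definition}

Symmetric groups are \cut, so every prime divides the order of some \cut\ group. For solvable groups the situation is very different, as A.~B\"achle showed.

\begin{theorem}[{\cite[Theorem 1.2]{Bac}}]\label{main}
If $G$ is a solvable \cut\ group, then $\pi(G) \subseteq \{2,3,5,7\}$.
\end{theorem}

The \cut\ Frobenius groups $C_5 \rtimes C_4$ and $C_7 \rtimes C_3$ show that all four primes occur. The proof in \cite{Bac} starts from the inclusion $\pi(G) \subseteq \{2,3,5,7,13\}$, due to D.~Chillag and S.~Dolfi \cite[Theorem 2]{CD}. It then removes $13$ by means of a theorem of E.~Farias e Soares on solvable linear groups \cite[(2.9) Theorem B]{FS}. Almost all of the work lies in these two results.

The purpose of this note is to prove Theorem \ref{main} directly. We deduce it from the following statement, in which the group need not be solvable.

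\begin{theorem}\label{linear}
Let $p$ be a prime, $H$ a group of order prime to $p$ and $V$ a non-zero finite dimensional $\FF_pH$-module. Assume that
\begin{enumerate}
\item the Brauer character of $V$ takes its values in $\QQ$ or in an imaginary quadratic field, and
\item for all $v \in V$ and $\lambda \in \FF_p^\times$ there is $h \in H$ with $v^h = \lambda v$.
\end{enumerate}
Then $p \leq 7$.
\end{theorem}

For solvable $H$ this is a case of the theorem of Farias e Soares, which is the closest earlier result. Our proof goes as follows. A maximal stabilizer of a non-zero vector yields a section $X$ of $H$ that acts fixed point freely on a subspace, of dimension $n$ say, and still satisfies both hypotheses. For $p \geq 11$, counting eigenvectors gives $|X| > 2(p^{n/2}+1)$. The Sylow subgroups of $X$ show that $|X|$ is at most about $4n\cdot 2^n$, and the two estimates are incompatible. Beyond basic representation theory and Dirichlet's unit theorem, we only use Burnside's description of the Sylow subgroups of a Frobenius complement. No structure theory of solvable linear groups and no classification of Frobenius complements is needed.

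Section \ref{sect:prelim} collects standard facts. The two estimates are proved in Section \ref{sect:Frobenius}, and Theorems \ref{main} and \ref{linear} in Section \ref{sect:solvable}, where we also comment on the origin of the ideas.

We write $\phi$ for Euler's function, $n_2$ for the largest power of $2$ dividing $n$, $\zeta_m$ for a primitive complex $m$th root of unity and $\QQ(\chi)$ for the field generated by the values of a character $\chi$. Modules are finite dimensional and written additively.

\section{Preliminaries}\label{sect:prelim}

\begin{definition}
A subfield of $\mathbb{C}$ is \emph{small} if it is $\QQ$ or an imaginary quadratic field.
\end{definition}

Subfields of a small field are small, and its real elements are rational. The next proposition is part of the characterization of Ritter and Sehgal \cite{RS}. We include the proof for completeness.

\begin{proposition}\label{RS}
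Let $G$ be a group.
\begin{enumerate}
\item If $G$ is \cut, then $\QQ(\chi)$ is small for all $\chi \in \Irr(G)$.
\item If $\QQ(\chi)$ is small for all $\chi \in \Irr(G)$, then for $g \in G$ and $j$ prime to the order of $g$, the element $g^j$ is conjugate to $g$ or to $g^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The center of $\ZZ G$ is an order in $\Z(\QQ G) \simeq \prod_\chi \QQ(\chi)$, where $\chi$ runs through $\Irr(G)$ up to Galois conjugacy. Its unit group is finite and has finite index in the unit group of the maximal order. By Dirichlet's unit theorem, each $\QQ(\chi)$ is small.

(2) For $\chi \in \Irr(G)$ the number $\chi(g) + \chi(g^{-1})$ is real, hence rational. Applying a Galois automorphism gives $\chi(g^j) + \chi(g^{-j}) = \chi(g) + \chi(g^{-1})$. By linearity this holds for every class function, in particular for the characteristic function of the class of $g^j$.
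\end{proof}

Let $p \nmid |H|$. As usual, we identify the roots of unity of $\overline{\FF}_p$ with the complex roots of unity of order prime to $p$. The Brauer character of an $\FF_pH$-module $V$ is then an ordinary character of $H$, and each $h \in H$ has the same eigenvalues on $V$ as in the corresponding complex representation \cite[Theorem 15.13]{Isa}. If $V$ is irreducible, its Brauer character is a sum of Galois conjugates of a single $\chi \in \Irr(H)$ \cite[Theorem 9.21]{Isa}, so its values lie in $\QQ(\chi)$.

If $x$ has order $m$ and $\zeta^m = 1$, then the multiplicity of $\zeta$ as an eigenvalue of $x$ in a representation with character $\psi$ is
\begin{equation}\label{mult}
\frac1m \sum_{i=0}^{m-1} \psi(x^i)\zeta^{-i}.
\end{equation}
Hence a Galois automorphism that fixes the values of $\psi$ on $\langle x \rangle$ preserves these multiplicities.

\begin{definition}
An $\FF_pH$-module $V$ has the \emph{eigenvalue property} if it satisfies condition (2) of Theorem \ref{linear}.
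\end{definition}

In the terminology of \cite{FS} this is the $(p-1)$-eigenvalue property.

\section{Frobenius Complements}\label{sect:Frobenius}

Throughout this section, $X$ is a group acting \emph{fixed point freely} on an $\FF_p$-space $W$ of dimension $n \geq 1$, that is, no non-trivial element of $X$ fixes a non-zero vector. Then $|X|$ divides $p^n - 1$ and so is prime to $p$. We assume that the Brauer character $\psi$ of $W$ has a \emph{small} field of values, and we write $a_x(\zeta)$ for the multiplicity of $\zeta$ as an eigenvalue of $x \in X$.

By a theorem of Burnside \cite[Theorem 18.1]{Pas}, the Sylow subgroups of $X$ are cyclic for odd primes, and cyclic or generalized quaternion for the prime $2$.

\begin{lemma}\label{eigen}
Let $x \in X$ have order $m$. Then all eigenvalues of $x$ have order $m$, and
\[ a_x(\zeta) + a_x(\zeta^{-1}) = \frac{2n}{\phi(m)} \]
for each root of unity $\zeta$ of order $m$. In particular $\phi(m) \mid 2n$, and $\phi(m) \mid n$ if $x$ is conjugate to $x^{-1}$.
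\end{lemma}

\begin{proof}
An eigenvalue of order $d < m$ would give $x^d \neq 1$ a non-zero fixed vector. The character $\psi + \overline{\psi}$ has degree $2n$ and is rational valued. By \eqref{mult}, its multiplicities $a_x(\zeta) + a_x(\zeta^{-1})$ agree for all $\phi(m)$ roots of unity $\zeta$ of order $m$, which proves the formula. If $x$ is conjugate to $x^{-1}$, the two summands are equal.
\end{proof}

\begin{lemma}\label{upper}
We have $|X| \leq 4n_2\,\bigl(2^n - (-1)^n\bigr)$.
\end{lemma}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $X$. If $P$ is cyclic, then $\phi(|P|) \mid 2n$ by Lemma \ref{eigen}. Otherwise $P$ contains an element of order $|P|/2$ that is conjugate to its inverse, so $|P|/4 = \phi(|P|/2)$ divides $n$. In both cases $|P| \leq 4n_2$.

Let $r$ be the odd part of $|X|$. The automorphisms $\zeta_r \mapsto \zeta_r^{2}$ and $\zeta_r \mapsto \zeta_r^{-2}$ of $\QQ(\zeta_r)$ differ by complex conjugation. So one of them, say $\zeta_r \mapsto \zeta_r^e$ with $e = \pm 2$, is trivial on the small field $\QQ(\psi) \cap \QQ(\zeta_r)$.

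Let $x$ generate a Sylow subgroup of odd order $m$. The values of $\psi$ on $\langle x \rangle$ lie in this field, so $a_x(\zeta^e) = a_x(\zeta)$ by \eqref{mult}. The map $\zeta \mapsto \zeta^e$ permutes the roots of unity of order $m$ in cycles of a common length $t$, the order of $e$ modulo $m$. As these roots account for all $n$ eigenvalues of $x$, we get $t \mid n$, that is, $m \mid e^n - 1$. This holds for every odd prime, with the same $e$. Therefore $r \leq |e^n - 1| \leq 2^n - (-1)^n$.
\end{proof}

\begin{proposition}\label{fpf}
If $W$ has the eigenvalue property, then $p \leq 7$.
\end{proposition}

\begin{proof}
Suppose that $p \geq 11$, so that $\phi(p-1) \geq 4$. Let $\lambda$ generate $\FF_p^\times$ and let $S$ be the set of elements of order $p-1$ in $X$. By the eigenvalue property and Lemma \ref{eigen}, the $\lambda$-eigenspaces of the elements of $S$ cover $W$. In particular $S \neq \emptyset$, so $\phi(p-1) \mid 2n$ and $n \geq 2$.

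Split $S$ into $|S|/2$ pairs $\{x, x^{-1}\}$. The $\lambda$-eigenspaces of $x$ and $x^{-1}$ have dimensions $a = a_x(\lambda)$ and $b = a_x(\lambda^{-1})$, and $a + b = 2n/\phi(p-1) \leq n/2$ by Lemma \ref{eigen}. Together they contain at most
\[ (p^a - 1) + (p^b - 1) \leq p^{a+b} - 1 \leq p^{n/2} - 1 \]
non-zero vectors. Thus $p^n - 1 \leq \frac{|S|}{2}(p^{n/2} - 1)$, which means $|S| \geq 2(p^{n/2} + 1)$. Since $1 \notin S$, Lemma \ref{upper} gives
\begin{equation}\label{ineq}
2\,(11^{n/2} + 1) < |X| \leq 4n_2\,\bigl(2^n - (-1)^n\bigr).
\end{equation}
For $n = 2, 3, 4$ the left hand side is at least $24$, $74$, $244$, while the right hand side is $24$, $36$, $240$, respectively. For $n \geq 5$ we have $4n(2^n+1) < 2\cdot 11^{n/2}$. Indeed, $660 < 2 \cdot 11^{5/2}$, and passing from $n$ to $n+1$ multiplies $4n(2^n+1)$ by less than $12/5 < \sqrt{11}$. So \eqref{ineq} fails for every $n \geq 2$, a contradiction.
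\end{proof}

\section{Solvable Groups}\label{sect:solvable}

The model for Theorem \ref{main} is the theorem of R.~Gow \cite{Gow} that solvable groups with only rational characters are $\{2,3,5\}$-groups. The abelian composition factors of arbitrary rational groups were bounded by J.G.~Thompson \cite{Tho} and recently determined by J.~Guo, Y.~Liu and H.~Xiong \cite{GLX}. Such problems are usually approached through a minimal normal subgroup with the eigenvalue property, and our last step is this standard reduction, as in \cite{Bac}. Covering a module by eigenspaces is also a familiar device, see for instance \cite{DT}, and Lemma \ref{upper} is in the spirit of the bounds of Minkowski and Schur for finite linear groups.

It remains to pass from an arbitrary coprime action to a fixed point free one. We claim no novelty for this step. To our recollection a reduction to Frobenius actions already occurs in \cite{FS}, although we could consult that paper only through the statements quoted in \cite{Bac,Sou}. The simplification offered here is the count in Section \ref{sect:Frobenius}, which finishes the proof for all primes at once.

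\begin{lemma}\label{reduction}
Let $p \nmid |H|$ and let $V \neq 0$ be an $\FF_pH$-module with the eigenvalue property and Brauer character $\theta$. Let $C$ be maximal under inclusion among the stabilizers $\C_H(v)$ with $0 \neq v \in V$. Then $X = \N_H(C)/C$ acts fixed point freely on $W = \C_V(C) \neq 0$. This action has the eigenvalue property, and its Brauer character $\psi$ satisfies $\QQ(\psi) \subseteq \QQ(\theta)$.
\end{lemma}

\begin{proof}
Put $N = \N_H(C)$. The subspace $W$ is non-zero and $N$-invariant. If $0 \neq w \in W$, then $C \leq \C_H(w)$, so $\C_H(w) = C$ by maximality. Hence $X$ acts fixed point freely on $W$. Given $\lambda \in \FF_p^\times$, choose $h \in H$ with $w^h = \lambda w$. Then
\[ C^h = \C_H(w^h) = \C_H(\lambda w) = C, \]
so $h \in N$, and $W$ has the eigenvalue property.

Finally, $V = W \oplus [V,C]$ as an $N$-module, and $C$ fixes no non-zero vector of the second summand. So $\psi$ is the sum, with multiplicities, of those irreducible constituents of $\theta_N$ that have $C$ in their kernel. That is,
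\[ \psi(yC) = \frac{1}{|C|}\sum_{c \in C} \theta(yc) \in \QQ(\theta) \qquad \text{for all } y \in N. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Apply Proposition \ref{fpf} to the pair $(X, W)$ provided by Lemma \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p \in \pi(G)$ be odd. By Proposition \ref{RS}(1), all irreducible characters of $G$ have small fields of values. This property and solvability are all that we use, and both pass to quotients. So we may assume that $p$ does not divide the order of any proper quotient of $G$.

Let $V$ be a minimal normal subgroup of $G$ and $H = G/V$. Then $p \nmid |H|$, so $p$ divides $|V|$ and, by solvability, $V$ is an elementary abelian $p$-group. Conjugation makes $V$ an irreducible $\FF_pH$-module. Its Brauer character $\theta$ has values in $\QQ(\chi)$ for some $\chi \in \Irr(H)$, so $\QQ(\theta)$ is small. By Proposition \ref{RS}(2), for all $v \in V$ and $\lambda \in \FF_p^\times$ there is $h \in H$ with $v^h = \pm\lambda v$.

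Let $H \times \{\pm 1\}$ act on $V$, the second factor by scalars. This group has order prime to $p$, the action has the eigenvalue property, and its Brauer character $(h,\varepsilon) \mapsto \varepsilon\,\theta(h)$ has values in $\QQ(\theta)$. Theorem \ref{linear} yields $p \leq 7$.
\end{proof}

\begin{remark}
Solvability served only to make $V$ a $p$-group. The same proof therefore shows that if $G$ is a $p$-solvable \cut\ group and $p \in \pi(G)$, then $p \leq 7$.

Theorem \ref{linear} is sharp, as $\FF_7^\times$ acting on $\FF_7$ has character field $\QQ(\sqrt{-3})$. It does not extend to real quadratic fields: $\SL(2,5)$ acts regularly on the non-zero vectors of $\FF_{11}^2$, with character field $\QQ(\sqrt{5})$.
\end{remark}

\begin{thebibliography}{BMP17}

\bibitem[B\"ac18]{Bac} A.~B\"achle, \emph{Integral group rings of solvable groups with trivial central units}, Forum Math. \textbf{30} (2018), 845--855. Numbering as in arXiv:1701.04347.

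\bibitem[BMP17]{BMP} G.K.~Bakshi, S.~Maheshwary and I.B.S.~Passi, \emph{Integral group rings with all central units trivial}, J. Pure Appl. Algebra \textbf{221} (2017), 1955--1965.

\bibitem[CD10]{CD} D.~Chillag and S.~Dolfi, \emph{Semi-rational solvable groups}, J. Group Theory \textbf{13} (2010), 535--548.

\bibitem[CM25]{CM} S.~Chahal and S.~Maheshwary, \emph{Cut groups: the progress and the problems}, arXiv:2505.09281.

\bibitem[DT26]{DT} S.C.~Deb\'on and J.F.~Tent, \emph{Quadratic fields of values of finite solvable groups}, arXiv:2610.20992.

\bibitem[FeS86]{FS} E.~Farias e Soares, \emph{Big primes and character values for solvable groups}, J. Algebra \textbf{100} (1986), 305--324.

\bibitem[GLX26]{GLX} J.~Guo, Y.~Liu and H.~Xiong, \emph{Abelian composition factors of finite rational groups}, arXiv:2610.09368.

\bibitem[Gow76]{Gow} R.~Gow, \emph{Groups whose characters are rational-valued}, J. Algebra \textbf{40} (1976), 280--299.

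\bibitem[Isa76]{Isa} I.M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem[Pas68]{Pas} D.S.~Passman, \emph{Permutation groups}, W.A.~Benjamin, New York, 1968.

\bibitem[RS90]{RS} J.~Ritter and S.K.~Sehgal, \emph{Integral group rings with trivial central units}, Proc. Amer. Math. Soc. \textbf{108} (1990), 327--329.

\bibitem[Sou24]{Sou} G.A.L.~Souza, \emph{On groups with at most five irrational conjugacy classes}, arXiv:2409.03539.

\bibitem[Tho08]{Tho} J.G.~Thompson, \emph{Composition factors of rational finite groups}, J. Algebra \textbf{319} (2008), 558--594.

\end{thebibliography}

\end{document}
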